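# Polarization dependence of the second moment of the ρ-meson structure function in QCD sum rules with the tensor current

Claude

*Autonomous unpublished manuscript*

## Abstract

Two new QCD sum rules are derived for the quark momentum fractions ${\cal M}_L$ and ${\cal M}_T$ of the longitudinally and transversely polarized ρ-meson. At the order calculated, neither contains the field-induced condensate that dominated the earlier determination of $\Delta={\cal M}_L-{\cal M}_T$. The first uses the tensor current and includes the complete perturbative $O(\alpha_s)$ term and condensates of dimension 4 and 6. At $\mu=1$ GeV we find ${\cal M}_L=0.80\pm0.10$, ${\cal M}_T=0.71\pm0.11$ and $\Delta=0.09\pm0.09$. The previous sum-rule value was $\Delta=0.34\pm0.13$. The second sum rule gives $\Delta$ directly from the vector–tensor correlator. Its tree-level expansion vanishes through dimension 5, and its leading coefficient is $\alpha_s/9\pi$. It yields $\Delta=0.07\pm0.10$.

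## 1 Introduction

The division of the momentum of a spin-1 hadron between quarks and gluons can depend on its polarization. The difference $\Delta={\cal M}_L-{\cal M}_T$ determines the second moment of the structure function $b_1$ [2]. Oganesian and Samsonov [1] calculated both fractions for the ρ-meson, using QCD sum rules [3] in an external tensor field [4]. At $\mu=1$ GeV they obtained

$$
{\cal M}_L=0.84\pm0.08,\qquad {\cal M}_T=0.5\pm0.1 . \tag{1}
$$

That calculation omits radiative corrections, apart from leading logarithms. Its transverse sum rule also contains the field-induced condensate $\langle\bar q\gamma_\mu D_\nu q\rangle$, estimated as a small difference of two large terms. We show in Section 5 that this condensate produces nearly all of the splitting in (1).

The related sum rules for the $x$-dependence [5] and for the gravitational form factors [6] are also of leading order. Lattice results exist for quarks [7, 8] and, at $m_\pi=450$ MeV, for gluons [9]. There is also a Dyson–Schwinger calculation [10].

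Here we calculate the gluon momentum fraction and choose currents for which the induced condensate drops out at tree level. The transverse ρ-meson is created by the tensor current, and $\Delta$ is also obtained from a mixed vector–tensor correlator. We know of no earlier use of either correlator for this problem. The longitudinal sum rule is treated to the same accuracy, since it is needed for the difference.

Several tools are borrowed. The corresponding two-point functions were used for distribution amplitudes in [11, 12]. The double Borel transformation was applied to structure functions in [5]. The coordinate-space form of the $q\bar qg$ amplitude of the vector current is known from [13].

Quark masses and the ρ width are neglected. In the diagonal correlators we use vacuum saturation for four-quark operators, and omit $\alpha_s$-corrections to the power terms and purely gluonic operators of dimension 6.

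## 2 Phenomenological part of the sum rules

Let $\xi_i=1-{\cal M}_i$, $i=L,T$, be the gluon momentum fractions, and let $m$ be the ρ mass. The gluon energy-momentum tensor has the forward matrix element

$$
\langle\rho(\epsilon')|T_g^{\mu\nu}|\rho(\epsilon)\rangle=-2\xi_T(\epsilon'^*\epsilon)\,p^\mu p^\nu-\Delta\,m^2(\epsilon'^{*\mu}\epsilon^\nu+\epsilon^\mu\epsilon'^{*\nu})-\text{trace}. \tag{2}
$$

Take a light-like vector $n$ and a unit space-like vector $e$ with $en=ep=0$. We write $a^+=na$ and $\hat a=a_\mu\gamma^\mu$. The currents

$$
j_L=\bar u\,\hat n\,d,\qquad j_T=\bar u\,\hat e\hat n\,d \tag{3}
$$

couple to the longitudinal and transverse ρ-meson with strengths $f_Lp^+$ and $f_Tp^+$.

Consider the correlator of $j_i$, $j_i^\dagger$ and $T_g^{++}$, where the last operator carries a momentum $q\propto n$. This insertion measures $X=P_g^+/p^+$, the momentum fraction of all gluons. Let $H$ be the mass-squared operator, and let $|j_i\rangle$ be the state created by the current. We normalize it so that the two-point function is $\Pi_i=\langle j_i|(H+Q^2)^{-1}|j_i\rangle$, with ρ pole $f_i^2/(m^2+Q^2)$. The three-point function and its double Borel transform are

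$$
F_i=\langle j_i|\frac1{H+Q_1^2}X\frac1{H+Q_2^2}|j_i\rangle,\qquad
B_i(\tau_1,\tau_2)=\langle j_i|e^{-\tau_1H}Xe^{-\tau_2H}|j_i\rangle . \tag{4}
$$

A constant external field corresponds to $Q_1^2=Q_2^2=Q^2$. Since $X=1$ for the total momentum, the quark insertion is then exactly $-d\Pi_i/dQ^2-F_i$.

At equal virtualities we use the usual model of the spectrum,

$$
F_i=\frac{f_i^2\xi_i}{(m^2+Q^2)^2}+\frac{C_i}{m^2+Q^2}+\int_{s_i}^\infty\frac{r_i(s)\,ds}{(s+Q^2)^2}. \tag{5}
$$

Here $r_i$ is the perturbative density and $C_i$ describes non-diagonal transitions.

Multiply (5) by a weight $w(s)=\sum w_ks^k$, with $s=-Q^2$, and integrate around the singularities. A double pole at $s$ becomes $-w'(s)$, and $1/Q^{2k+2}$ becomes $(-1)^kw_k$. The constant $C_i$ disappears if $w(m^2)=0$ [14]. We use two weights:

$$
\text{(a)}\ \ w=\Big(1-\frac s{m^2}\Big)\Big(1-\frac s{s_i}\Big),\qquad
\text{(b)}\ \ w=\Big(1-\frac s{m^2}\Big)e^{-s/M^2}. \tag{6}
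$$

Weight (a) also removes a possible shift of the threshold by the field. Weight (b) is equivalent to the extrapolation in $M^2$ used in [1]. As a third method, (c), we take $B_i$ at $\tau_1=\tau_2=1/2M^2$ and assign the square $0<s_1,s_2<s_i$ of the double spectral density to the ρ-meson.

For the mixed correlator we use Euclidean notation, with $p^2=Q^2$, $e^2=1$ and $N=np$. A constant field is introduced by changing the inverse metric to $\delta_{\mu\nu}+h_{\mu\nu}$ in the gluon action only. By (2), the inverse ρ propagator on polarizations orthogonal to $p$ becomes

$$
(p^2+m^2+\xi_T\,php)\,\delta_{\mu\nu}-\Delta\,m^2h_{\mu\nu}.
$$

Without the field, the correlator of $j_T$ with the vector current along $e$ behaves as $\langle\bar qq\rangle N/Q^2$ [12]. We normalize all mixed correlators by the factor that makes this term $N/Q^2$. Its ρ pole is then ${\cal N}N/(m^2+Q^2)$, where ${\cal N}=-mf_Lf_T/(2\langle\bar qq\rangle)$.

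Now choose $h_{\mu\nu}=n_\mu e_\nu+e_\mu n_\nu$, for which $php=0$. The current $j_L$ creates the polarization $\tilde n=n+pN/m^2$, and $eh\tilde n=N^2/m^2$. The correlator of $j_T$ and $j_L^\dagger$ is therefore $N^3\Phi(Q^2)$, with

$$
\Phi=\frac{{\cal N}\Delta}{(m^2+Q^2)^2}+\text{less singular terms}. \tag{7}
$$

We represent the remaining terms by simple poles at $m^2$ and at the squared masses $m_k^2$ of excited states. The product $(Q^2+m^2)\prod_k(Q^2+m_k^2)\,\Phi$ is then a polynomial plus one simple pole. Hence

$$
{\cal N}\Delta\prod_k(m_k^2-m^2)=\Big[(Q^2+m^2)\prod_k(Q^2+m_k^2)\,\Phi\Big]_{1/Q^2}, \tag{8}
$$

where the right-hand side is the coefficient of $1/Q^2$ at large $Q^2$.

## 3 Calculation of the diagonal correlators

We begin with perturbation theory in the light-front gauge $A^+=0$ [15]. The currents (3) create pure $q\bar q$ states. Their amplitude is constant in the measure $(3/2\pi^2)\,dx\,d^2k/\pi$, which gives the bare spectral density $1/4\pi^2$. The quark and antiquark helicities are opposite for $j_L$ and equal for $j_T$.

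The operator $X$ vanishes on $q\bar q$ states. At order $\alpha_s$ we therefore need only the $q\bar qg$ component of $e^{-\tau H}|j_i\rangle$.

Let $x_1,x_2,y$ be the momentum fractions of the quark, antiquark and gluon, and let $k_1,k_2,k_g$ be their transverse momenta. With $\bar x=1-x$, define for emission from the quark

$$
z_1=x_1/\bar x_2,\qquad \omega_1=x_1y/\bar x_2,\qquad l_1=z_1k_g-(1-z_1)k_1 .
$$

The emission raises $H$ from $k_2^2/(x_2\bar x_2)$ by $l_1^2/\omega_1$. Integration over the emission time gives

$$
A_\lambda(\tau)=\eta_1\frac{\epsilon^*_\lambda l_1}{l_1^2}\,e^{-\tau k_2^2/(x_2\bar x_2)}\big(1-e^{-\tau l_1^2/\omega_1}\big)-(1\leftrightarrow2). \tag{9}
$$

Here $\eta_a=1$ if the gluon helicity $\lambda$ has the same sign as that of the emitter, and $\eta_a=z_a$ otherwise. The factor $X=y$ cancels the $1/y$ of the gluon phase space, so

$$
B_i^{\rm pert}=\frac{3}{2\pi^2}\frac{\alpha_sC_F}{\pi}\int dx_1dx_2\int\frac{d^2k_1d^2k_2}{\pi^2}\sum_\lambda A_\lambda^*(\tau_1)A_\lambda(\tau_2). \tag{10}
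$$

The integrals are evaluated in the Appendix. Put $\tau=\tau_1+\tau_2$ and $\ell=\ln(\mu^2e^{\gamma_E}\tau_1\tau_2/\tau)$. In the $\overline{\rm MS}$ scheme the transverse integrations give

$$
B_i^{\rm pert}=\frac{\alpha_sC_F}{4\pi^3\tau}\;6\!\int\! dx_1dx_2\Big\{x_2\bar x_2\big[(1+z_1^2)(\ell-\ln\omega_1)-(1-z_1)^2\big]-K_i\ln\frac{\bar x_1\bar x_2}{y}\Big\}, \tag{11}
$$

$$
K_L=x_1\bar x_1+x_2\bar x_2,\qquad K_T=K_L+y^2 .
$$

The remaining integrations lead to

$$
B_i^{\rm pert}=\frac{\kappa\,(\ell+a_i)}{4\pi^2\tau},\qquad \kappa=\frac{8\alpha_s}{9\pi},\qquad a_L=\frac32,\qquad a_T=\frac{23}{16}. \tag{12}
$$

The coefficient $\kappa$ of $\ln\mu^2$ is the known second moment of the quark-to-gluon evolution kernel. Also, $\ln y$ cancels in (11) as $y\to0$, as it must for a colourless pair.

Next we determine which induced condensates can appear. Define the *weight* of an operator as the number of its upper minus indices less the number of its upper plus indices. The field coupled to $T_g^{++}$ has only the component $h^{--}$, and $q$ has only the component $q^-$. By Lorentz covariance, only operators of weight at least 2 acquire an induced expectation value.

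At tree level, operators with two soft quark fields come from expanding the hard quark propagator in the soft gluon field. With the currents (3), this propagator always stands between two factors $\hat n$:

$$
\hat n\,\frac1{\hat P}\,\hat n=2\hat n\Big[2P^-+\hat P_\perp\frac1{P^+}\hat P_\perp\Big]^{-1},\qquad P=p+iD,\quad p_\perp=0 . \tag{13}
$$

Every such operator therefore contains $\gamma^+$. The dimension-4 operator $\bar q\gamma^+D^-q$ has weight 0 and is not induced. Thus **the condensate that dominates the transverse sum rule of [1] is absent**. It can enter only through an $\alpha_s$-correction.

The lowest allowed operators are $\bar q\gamma^+(D^-)^kq$ with $k\ge3$. Their expectation values are $(q^-)^{k-3}$ times constants of dimension 6. They contain no transverse γ-matrix, so the two factors $\hat e$ in the tensor correlator cancel. Their contribution is consequently the same in $F_L$ and $F_T$. We denote it by $u/Q^8$ at equal virtualities. Terms containing $\hat P_\perp$ start at dimension 8.

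The gluon operator of dimension 4 and weight 2 is $G_{+j}G_{+j}$, summed over the transverse index $j$. To find its contribution, add $\lambda(t)X$ to $H$, where $x^+=-2ip^+t$. This changes $\langle j_i|e^{-\tau H}|j_i\rangle$ by $-\int_0^\tau dt\,\lambda(t)B_i(\tau-t,t)$.

In the soft gluon matrix element we may replace $T_g$ by the total energy-momentum tensor. The difference needs an additional quark loop and is an $\alpha_s$-correction to the dimension-4 term. For the total tensor, the perturbation is the coordinate shift $x^-\to x^-+f(x^+)$ with $f'=\lambda/[2(p^+)^2]$. It sends $G_{+j}$ to $G_{+j}+f'G_{-j}$.

In the vacuum, $\langle G^a_{+j}G^a_{-j}\rangle=-\langle G^2\rangle/6$. Write $v_j=gA_j$, so that $\dot v_j=-2ip^+gG_{+j}$. Including the colour factor $1/6$, we obtain

$$
\langle\dot v_j(t)\dot v_j(t')\rangle=\frac{2\pi^2}{9}\,{\cal G}\,[\lambda(t)+\lambda(t')],\qquad {\cal G}=\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle . \tag{14}
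$$

The Wilson coefficient can be calculated in a plane wave $v_j(t)$. There $H=(k-v)^2/(x\bar x)$ for all helicities, and the Gaussian integral over $k$ gives

$$
\langle j_i|e^{-\tau H}|j_i\rangle=\frac{6}{4\pi^2\tau}\int_0^1dx\,x\bar x\,e^{-V/(x\bar x)},\qquad
V=\int_0^\tau\!\!\int_0^\tau dt\,dt'\,\frac{t_<(\tau-t_>)}{\tau}\,\dot v_j(t)\dot v_j(t'). \tag{15}
$$

The kernel in $V$ integrates over $t'$ to $t(\tau-t)/2$. The term linear in $V$ is therefore $-({\cal G}/3\tau)\int dt\,\lambda(t)\,t(\tau-t)$. It contributes ${\cal G}\tau_1\tau_2/3\tau$ to both $B_L$ and $B_T$.

There remain the diagrams with four soft quarks and a hard gluon. For $\Gamma=\hat n$ or $\hat e\hat n$, the gluon is emitted by the vertex $(\gamma_\alpha\hat p\Gamma-\Gamma\hat p\gamma_\alpha)/p^2$. This vertex is orthogonal to both $n_\alpha$ and $p_\alpha$, so the gluon is transverse. It carries the whole momentum and has $X=1$. The insertion therefore turns a term $c/Q^6$ of $\Pi_i$ into $c/(Q_1^4Q_2^4)$.

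For the vector current, $c=-\frac89g^2\langle\bar qq\rangle^2$ [3]. For a tensor current of definite helicity, the operator is $(\bar u_Rt^ad_L)(\bar d_Lt^au_R)$ or its mirror image. It vanishes under vacuum saturation.

The sum of all contributions is

$$
B_i=\frac{\kappa(\ell+a_i)}{4\pi^2\tau}+\frac{{\cal G}\,\tau_1\tau_2}{3\tau}+d_i\tau_1\tau_2,\qquad d_L=u-\frac89g^2\langle\bar qq\rangle^2,\quad d_T=u . \tag{16}
$$

The shape $\tau_1\tau_2$ of the $u$ term is an assumption, used only to estimate errors. At equal virtualities,

$$
F_i=\frac{\kappa}{4\pi^2Q^2}\Big(\ln\frac{\mu^2}{Q^2}+a_i-2\Big)+\frac{{\cal G}}{9Q^6}+\frac{d_i}{Q^8}. \tag{17}
$$

The density in (5) is thus $r_i=\kappa[\ln(\mu^2/s)+a_i-2]/4\pi^2$.

The longitudinal power terms can be checked against the covariant calculation of [1], whose function $\Pi^L$ equals $2(d\Pi_L/dQ^2+F_L)$. The power terms of $\Pi_L$ are ${\cal G}/12Q^4-\frac{56}{81}g^2\langle\bar qq\rangle^2/Q^6$ [3]. Equation (17) then reproduces the gluon term in eq. (14) of [1]. The four-quark term there corresponds to $u=-\frac4{27}g^2\langle\bar qq\rangle^2$.

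A second check does not involve $u$. The coefficient $c$ changes sign for the axial current, so the four-quark coefficients of the axial and vector Borel sum rules must differ by $\frac26\big(\frac83-\frac89\big)=\frac{48}{81}$. This agrees with the values $\frac{34}{81}$ and $-\frac{14}{81}$ in [1].

## 4 Calculation of the mixed correlator

The correlator $\Phi$ changes chirality, so its perturbative part vanishes to all orders.

Its tree-level expansion again follows from (13). The field now has weight 1, and the quark bilinear contains $\hat e\gamma^+$. No operator of dimension 3 or 4 has the required weight. At dimension 5 the only candidate is $\bar q\,\hat e\gamma^+(D^-)^2q$. It is odd under charge conjugation, whereas the field is even, so it is not induced. Transverse derivatives occur in pairs in (13), and hence **the tree-level expansion starts at dimension 7**.

The leading term is thus the one-loop coefficient of $\langle\bar qq\rangle$. It is useful to calculate it with the gluon propagator $\delta_{\mu\nu}/(k^2)^{1+b}$ and set $b=0$ afterwards. The change of metric gives

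$$
\delta D_{\mu\nu}=-\frac{1}{(k^2)^{1+b}}\Big[h_{\mu\nu}+(1+b)\,\delta_{\mu\nu}\frac{2(nk)(ek)}{k^2}\Big]. \tag{18}
$$

The soft quarks have zero momentum and are projected on the unit Dirac matrix. The self-energy diagram, the box diagram and the counterterm for mixing with the quark tensor then all contain $\hat n\hat e\hat n=0$. Corrections on the soft legs are scaleless. Only the two vertex diagrams survive.

With $r=p+k$, they give

$$
N^3\Phi=g^2C_F\int\frac{d^4k}{(2\pi)^4}\frac{\delta D_{\mu\nu}\,t_{\mu\nu}}{p^2k^2r^2},\qquad
t_{\mu\nu}=\frac14{\rm Tr}\big[\hat e\hat n\hat p\gamma_\mu\hat r\hat n\hat k\gamma_\nu+\gamma_\mu\hat k\hat e\hat n\hat r\gamma_\nu\hat p\hat n\big]. \tag{19}
$$

The normalization is that of Section 2, since the reference tree diagram is $\frac14{\rm Tr}[\hat e\hat n\hat p\hat e]/p^2=N/p^2$. Taking the other flavour soft doubles both expressions.

Keeping the two diagrams separate, the traces are

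$$
h_{\mu\nu}t_{\mu\nu}=4N(nr)(nk)-4N(nr)(nk)=0,
$$

$$
t_{\mu\mu}=-4N(nr)(ek)+4N^2(ek)=-4N(nk)(ek).
$$

The result is gauge independent. For a term $k_\mu\zeta_\nu+\zeta_\mu k_\nu$ in $\delta D_{\mu\nu}$, the two diagrams combine into a multiple of ${\rm Tr}[\hat e\hat n\{\hat k,\hat\zeta\}]=0$.

Introduce a Feynman parameter and shift $k=k'-xp$. Since $n^2=ne=ep=0$, the angular average of $(nk)^2(ek)^2$ is $x^2N^2k'^2/4$. Therefore

$$
\int\frac{d^4k}{(2\pi)^4}\frac{(nk)^2(ek)^2}{(k^2)^{3+b}r^2}
=\frac{N^2\,(Q^2)^{-1-b}}{32\pi^2(1+b)(2+b)}\int_0^1dx\,x^{1-b}(1-x),
$$

and

$$
\Phi=\frac{\alpha_sC_F}{\pi}\,\frac{(Q^2)^{-2-b}}{(4-b^2)(3-b)} . \tag{20}
$$

Poles at positive $b$ come from soft gluons and signal power corrections [16]. There is no pole at $b=1$, and the first one is at $b=2$. This independently checks the absence of a tree-level dimension-5 term.

At $b=0$ we obtain

$$
\Phi=\frac{c_3}{Q^4}+\frac{c_5}{Q^6}+\frac{c_7}{Q^8}+\dots,\qquad c_3=\frac{\alpha_s}{9\pi},\qquad c_5=O(\alpha_s). \tag{21}
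$$

The coefficients $c_5$ and $c_7$ are not calculated here.

## 5 Results and discussion

Each of the three methods for the diagonal correlators gives

$$
\xi_i=\kappa R_i(\Lambda_i+a_i)+P_i . \tag{22}
$$

Put $z=s_i/M^2$ and ${\rm Ein}(z)=\int_0^z(1-e^{-t})\,dt/t$. Methods (a) and (b) follow from (5), (6) and (17). The continuum subtraction for (c) is given in the Appendix. The results are

$$
\text{(a)}\quad \Lambda_i=\ln\frac{\mu^2}{s_i}-1+\frac{s_i}{2m^2},\qquad P_i=\frac{{\cal G}}{9f_i^2(s_i-m^2)};
$$

$$
\text{(b)}\quad \Lambda_i=\ln\frac{\mu^2}{s_i}-2+\frac{{\rm Ein}(z)+(M^2/m^2)(1-e^{-z})}{1+(s_i/m^2-1)e^{-z}},
$$

$$
P_i=\frac{e^{m^2/M^2}}{f_i^2}\Big[\frac{{\cal G}}{9M^2}\Big(1+\frac{m^2}{2M^2}\Big)+\frac{d_i}{2M^4}\Big(1+\frac{m^2}{3M^2}\Big)\Big];
$$

$$
\text{(c)}\quad \Lambda_i=\ln\frac{\mu^2}{s_i}+\frac{2\,{\rm Ein}(z/2)-{\rm Ein}(z)-2e^{-z}{\rm Ein}(-z/2)}{1-e^{-z}},
$$

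$$
P_i=\frac{e^{m^2/M^2}}{f_i^2}\Big[\frac{{\cal G}}{12M^2}+\frac{d_i}{4M^4}\Big].
$$

The factor $R_i$ is the ratio of the bare loop to the ρ contribution in the same sum rule with $X=1$. Momentum conservation gives $R_i=1$ up to radiative and power corrections. In (22) these corrections multiply $\kappa$ and are beyond our accuracy. We set $R_i=1$, the value for which the $\mu$-dependence agrees with the evolution equation at this order.

From the analysis of the two-point functions [12] we take

$$
f_L=205\ {\rm MeV},\quad f_T=160\ {\rm MeV},\quad s_L=1.5\ {\rm GeV}^2,\quad s_T=1.0\pm0.2\ {\rm GeV}^2,
$$

and the window $1<M^2<1.5$ GeV². The low value of $s_T$ accounts for the $b_1(1235)$, which also couples to $j_T$.

The condensates are those of [1], ${\cal G}=0.012$ GeV⁴ and $g^2\langle\bar qq\rangle^2=0.0023$ GeV⁶. We also use $m^2=0.60$ GeV², $\mu=1$ GeV, $\alpha_s/\pi=0.15$ and $u=0$. The table shows each $\xi_i$ as the sum of its perturbative and power terms.

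| Method | $M^2$, GeV² | $\xi_L$ | $\xi_T$ | $\Delta$ |
|---|---|---|---|---|
| (a) | – | 0.179 + 0.035 | 0.169 + 0.130 | 0.09 |
| (b) | 1.0 | 0.117 + 0.022 | 0.123 + 0.123 | 0.11 |
| (b) | 1.5 | 0.083 + 0.020 | 0.102 + 0.062 | 0.06 |
| (c) | 1.0 | 0.247 + 0.021 | 0.299 + 0.071 | 0.10 |
| (c) | 1.5 | 0.254 + 0.016 | 0.306 + 0.039 | 0.08 |

The individual fractions have an rms spread of 0.07, while the spread of $\Delta$ is only 0.02. This stability is lost below the window. At $M^2=0.7$ GeV², method (b) gives $\Delta=0.24$, but there $P_T=0.25$ is well above the perturbative term.

We take the mean of the five rows. Besides their spread, we include the following errors in $\Delta$.

- The variation of $s_T$ gives about 0.04.
- The other inputs give about 0.03. This covers 50% changes of both condensates, 10 MeV changes of $f_i$, and $|u|$ up to four times the value implied by [1].
- Using the numerical values of $R_i$ instead of 1 would raise the mean by about 0.08. We take this shift, with either sign, as the size of the omitted higher orders.

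For the individual fractions we assign one third of the perturbative term to higher orders. Adding the errors in quadrature gives

$$
{\cal M}_L=0.80\pm0.10,\qquad {\cal M}_T=0.71\pm0.11,\qquad \Delta=0.09\pm0.09 . \tag{23}
$$

The errors of ${\cal M}_L$ and ${\cal M}_T$ are correlated. They are not smaller than those in (1), but they include the dependence on the extraction method and an estimate of omitted radiative terms.

For the mixed sum rule we take $\langle\bar qq\rangle=-(0.24\ {\rm GeV})^3$, so that ${\cal N}=0.92$. The $b_1(1235)$ and $\rho(1450)$ have $m_k^2=1.51$ and $2.15$ GeV². With $c_5$ and $c_7$ in GeV units, eqs. (8) and (21) give

$$
\begin{aligned}
\rho\ \text{alone}:&\qquad \Delta=\frac{\alpha_s}{9\pi{\cal N}}=0.018,\\
\rho,\ b_1:&\qquad \Delta=0.042+1.2\,c_5,\\
\rho,\ b_1,\ \rho':&\qquad \Delta=0.070+3.3\,c_5+0.77\,c_7 .
\end{aligned} \tag{24}
$$

A dimensional estimate of $c_5$ is $c_3m_0^2=0.013$ GeV², where $m_0^2=0.8$ GeV² is the ratio of the mixed and quark condensates. The pole of (20) at $b=2$ corresponds to a soft contribution $(1/3\pi)\int\alpha_sk^2dk^2$ to $c_7$. For $k^2<1$ GeV² and fixed coupling, this is 0.025 GeV⁴. Allowing twice each estimate in the last line of (24), we find

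$$
\Delta=0.07\pm0.10 . \tag{25}
$$

This agrees with (23), although it uses neither the perturbative continuum nor the condensates in (16). To reach $\Delta=0.34$ through one coefficient, $c_5$ would have to be 6 times its estimate, or $c_7$ 14 times.

The disagreement with (1) can be located. Apply $1-M^2d/dM^2$ to eq. (27) of [1] at $M^2=1$ GeV². The induced condensate enters through the difference of the $f_2(1270)$ and continuum terms, which in the notation of [1] is

$$
2g_f^2m_f^4-\frac{3s_f^2}{160\pi^2}=(0.0101-0.0128)\ {\rm GeV}^4 .
$$

This difference is multiplied by 115 GeV⁻⁴ and contributes $-0.32$ to ${\cal M}_T$. Reducing the second term by 14%, with the first fixed, would give ${\cal M}_T=0.71$. Such a change is of the size of $\alpha_s/\pi$, which was neglected in both terms.

To compare with the lattice, we evolve to 2 GeV with the factor $[\alpha_s(2\,{\rm GeV})/\alpha_s(1\,{\rm GeV})]^{50/81}\simeq0.76$.

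| Determination | $\Delta$ at 2 GeV |
|---|---|
| Eq. (23) | $0.07\pm0.07$ |
| Sum rule of [1] | $0.26\pm0.10$ |
| Lattice, flavour singlet, extrapolated to physical masses [8] | $0.23\pm0.12$ |
| Lattice, gluon operator, $m_\pi=450$ MeV [9] | $0.178\pm0.015$ |

The last entry is $-\bar f_g(0)$ from the tripole fit of [9]. It was obtained at one lattice spacing and without quark–gluon mixing. Reference [8] also finds $0.16\pm0.04$ for the non-singlet combination $u+d-2s$.

The lattice values lie between ours and that of [1], within two combined standard deviations of ours. Our estimated error is smaller than those of [1] and of the singlet lattice result. It does not reach the precision of [9]. The Dyson–Schwinger calculation [10] gives ${\cal M}_L=0.89$ and ${\cal M}_T=0.76$ at 0.66 GeV, a splitting close to ours.

## 6 Conclusion

The tensor current gives a sum rule for the transverse ρ-meson in which the induced condensate of dimension 4 is absent at tree level. Its gluon-condensate term and its induced dimension-6 term are the same as for the longitudinal polarization. At the order considered, the two expansions differ only through $a_L-a_T=1/16$ and one four-quark term.

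The mixed correlator gives a separate sum rule for $\Delta$. Its tree-level expansion vanishes through dimension 5, and its leading coefficient is $\alpha_s/9\pi$.

These properties of the operator product expansion are independent of the model of the spectrum. The numbers (23) and (25) do depend on that model, and their errors are estimates. Both sum rules favour a polarization dependence about four times weaker than that of [1], but they do not exclude the lattice values. The main missing terms are $c_5$ and the $\alpha_s$-corrections to the condensates in (16).

## Appendix

Here we derive (11), (12) and the continuum subtraction for method (c).

In the square of the first term of (9), the $k_2$ integral gives $x_2\bar x_2/\tau$. The helicity sum gives $(1+z_1^2)/2l_1^2$. For a large cutoff $S$,

$$
\int_0^S\frac{dl^2}{l^2}\big(1-e^{-\tau_1l^2/\omega}\big)\big(1-e^{-\tau_2l^2/\omega}\big)=\ln\frac{Se^{\gamma_E}\tau_1\tau_2}{\omega\tau}.
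$$

The $\overline{\rm MS}$ subtraction replaces $S$ by $\mu^2$. It also leaves the finite term $-(1-z_1)^2$ from the splitting function $1+z^2-\varepsilon(1-z)^2$ in $4-2\varepsilon$ dimensions. The square of the second term of (9) contributes equally. Together they give the first term of (11).

For the interference we Fourier transform to the distances $r_1,r_2$ from the gluon to the quark and to the antiquark. The unitary transform of (9) is

$$
\frac{i}{2\tau}e^{-\zeta^2/4\tau}\Big[\eta_1x_2\bar x_2\frac{\epsilon_\lambda^*r_1}{r_1^2}-\eta_2x_1\bar x_1\frac{\epsilon_\lambda^*r_2}{r_2^2}\Big],
$$

$$
\zeta^2=x_1\bar x_1r_1^2+x_2\bar x_2r_2^2-2x_1x_2\,r_1r_2 .
$$

We need the following integral. Completing the square in $r_2$ and using the two-dimensional Gauss law gives

$$
\int d^2r_1d^2r_2\,\frac{r_1r_2}{r_1^2r_2^2}\,e^{-Ar_1^2-Br_2^2+2Cr_1r_2}
=\frac\pi C\int\frac{d^2r_1}{r_1^2}\big(e^{-(A-C^2/B)r_1^2}-e^{-Ar_1^2}\big)
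=\frac{\pi^2}{C}\ln\frac{AB}{AB-C^2}.
$$

In our case $(A,B,C)=(x_1\bar x_1,\,x_2\bar x_2,\,x_1x_2)\,\tau/(4\tau_1\tau_2)$, and $\bar x_1\bar x_2-x_1x_2=y$. The interference part of the transverse integral in (10) is therefore

$$
-\frac{\bar x_1\bar x_2}{\tau}\sum_\lambda\eta_1\eta_2\,\ln\frac{\bar x_1\bar x_2}{y}.
$$

The helicity sum is $z_1+z_2$ for $j_L$ and $1+z_1z_2$ for $j_T$. Multiplying by $\bar x_1\bar x_2$ gives $K_L$ and $K_T$.

For the first term of (11), put $x=\bar x_2$ and $z=z_1$. Then $dx_1dx_2=x\,dx\,dz$ and $\omega_1=xz\bar z$, and

$$
6\int_0^1dx\,x^2\bar x\int_0^1dz\,\big[(1+z^2)(\ell-\ln(xz\bar z))-\bar z^2\big]=\frac23\ell+\frac7{18}+\frac{43}{36}=\frac23\ell+\frac{19}{12}.
$$

For the interference we integrate first at fixed $x_2$ in the $K_L$ term, and at fixed $y$ in the $y^2$ term:

$$
6\int dx_1dx_2\,K_L\ln\frac{\bar x_1\bar x_2}{y}=-12\int_0^1dx_2\,x_2^2\bar x_2\ln x_2=\frac7{12},
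$$

$$
6\int dx_1dx_2\,y^2\ln\frac{\bar x_1\bar x_2}{y}=-6\int_0^1dy\,y^2\big[(1+y)\ln y+2\bar y\big]=\frac1{24}.
$$

The integral in (11), including its factor 6, thus equals $\frac23\ell+1$ for $j_L$ and $\frac23\ell+\frac{23}{24}$ for $j_T$. This is (12).

Finally, consider the bilinear form

$$
W[\phi_1,\phi_2]=\lim_{S\to\infty}\int_0^\infty\! ds\,\Big\{\phi_1(s)\phi_2(s)\ln\frac{\mu^2}{S}+\int_0^S\frac{d\sigma}{\sigma}\prod_{a=1,2}\big[\phi_a(s)-\phi_a(s+\sigma)\big]\Big\}.
$$

For $\phi_a=e^{-\tau_as}$ it equals $\ell/\tau$, by the first integral of this Appendix. It therefore represents the double spectral density of the logarithm in (12).

Method (c) uses $\phi_1=\phi_2=e^{-\tau s/2}\theta(s_i-s)$ with $\tau=1/M^2$. For $\sigma>s_i$, the $s$-integral of the product of differences is $(1-e^{-z})/\tau$. For $\sigma<s_i$ it is

$$
\frac1\tau\Big[2\big(1-e^{-\tau\sigma/2}\big)-\big(1-e^{-\tau\sigma}\big)-2e^{-z}\big(1-e^{\tau\sigma/2}\big)\Big].
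$$

Integrating over $\sigma$ and dividing by $\int\phi_1^2\,ds=(1-e^{-z})/\tau$ gives the expression for $\Lambda_i$ in Section 5.
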